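\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\W{{\cal W}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Tr{\operatorname{Tr}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\eps{\varepsilon}

\begin{document}

\title{Short Curves in the Set of Normal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\kappa(n)$ be the least constant such that any two normal $n\times n$ matrices $a,b$ are joined by a curve of normal matrices of length at most $\kappa(n)\|a-b\|$, in the operator norm. Bhatia asked whether the sequence $\kappa(n)$ is bounded. We prove that it is. The same bound holds in every von Neumann algebra, with a curve made of six segments and one arc of the form $e^{tz}xe^{-tz}$. For commuting $m$-tuples of Hermitian matrices, we show that the analogous constant is bounded in $n$ if and only if $m\le 3$. Finally, we prove that the bound for normal matrices remains independent of $n$ when the operator norm is replaced by a Schatten $k$-norm with $k>2$.
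\end{abstract}

\section{Introduction}

Let $\M$ be a von Neumann algebra, for instance the algebra $M_n$ of complex $n\times n$ matrices, and let
$$
\N(\M)=\{a\in\M: a^*a=aa^*\}.
$$
The length of a continuous curve in $\M$ is the supremum of the lengths of its inscribed polygons, measured with the operator norm $\|\ \|$. The geodesic distance $d(a,b)$ is the infimum of the lengths of the curves in $\N(\M)$ from $a$ to $b$. Clearly $d(a,b)\ge\|a-b\|$. This paper is about the reverse inequality, that is, about the numbers
$$
\kappa(n)=\sup\left\{\frac{d(a,b)}{\|a-b\|}: a,b\in\N(M_n),\ a\ne b\right\}.
$$

These numbers come from perturbation theory. Bhatia's path inequality \cite{b82}, \cite{bh} says that the eigenvalues of $a$ and $b$ can be matched within distance $d(a,b)$. Bhatia and Holbrook \cite{bh} studied the pairs for which $d(a,b)=\|a-b\|$, and it is known that $\kappa(2)=1<\kappa(3)$. In \cite{b07} Bhatia proposed $\kappa(n)$ as a measure of the curvature of the set of normal matrices, and asked whether it is bounded. The dimension-free bound for eigenvalues was obtained by Bhatia, Davis and McIntosh \cite{bdm} with a method which produces no curve (see \cite{tang} for a recent account of that problem).

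Our main result is that $\sup_n\kappa(n)<\infty$. We do not determine the value of the supremum.

Homotopies of commuting and almost commuting matrices have been studied in \cite{beek}, \cite{lin} and \cite{lv}. As far as we know, these works give no estimate for $d(a,b)$ which is both linear in $\|a-b\|$ and independent of $n$.

Our method resembles the one used by Andruchow and Larotonda \cite{al} for the Sato Grassmannian. Following \cite{pr}, they replace a projection by a symmetry, and so move the problem to the unitary group, where polar decomposition and the logarithm are available. They then reach the Schatten norms by cutting with spectral projections. A normal operator is not a unitary, but near a point $c$ of the plane it has a unitary phase, that of $a-c$. If the spectrum near $c$ lies on a line, the phase is essentially a symmetry. We transfer these phases from $a$ to $b$ by polar decomposition, at all the centers of a grid at once. This opens the same holes in both spectra while keeping the two operators close. After two rounds the spectra lie in a lattice, and the cross section and exponential curves of \cite{al} finish the construction.

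Pushing a single spectrum onto a grid is an idea from the proofs of Lin's theorem in \cite{fr} and \cite{ks}. The descent through the skeleta is modeled on the deformation theorem of \cite{ff}.

It is convenient to work with tuples. For $a=(a_1,\dots,a_m)$ with selfadjoint entries, put $\|a\|=\max_j\|a_j\|$. Let $\C_m(\M)$ be the set of those tuples whose entries commute. We also write $d$ for its geodesic distance, and we define $\kappa_m(n)$ in the same way as $\kappa(n)$. The spectrum of a commuting tuple is its joint spectrum in $\R^m$. For a projection $p$ we write $p^\perp=1-p$.

The paper is organized as follows.

Section 2 describes the two kinds of curves that we use, and treats tuples with spectrum in $\Z^m$.

Section 3 contains the main step (Proposition \ref{step}), which lowers by one the dimension of the spectra of two nearby tuples.

In Section 4 we answer Bhatia's question (Theorem \ref{main} and Corollary \ref{normal}), and show that $\kappa_3(n)$ is bounded as well.

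In Section 5 we show that $\kappa_m(n)$ grows at least like $n^{1/5}$ if $m\ge4$ (Theorem \ref{four}).

In Section 6 we prove the bound for normal matrices in the Schatten $k$-norms, $2<k<\infty$ (Theorem \ref{schatten}).

\section{Segments and rotations}

If $a,b\in\C_m(\M)$ and every $a_i$ commutes with every $b_j$, the segment from $a$ to $b$ lies in $\C_m(\M)$, and $d(a,b)=\|a-b\|$. The only other curves that we need are the following.

\begin{lem}\label{rotation}
Let $w$ be a unitary with $\|w-1\|\le1/2$, and let $z=\log w$. For any operator or tuple $x$, the curve $e^{tz}xe^{-tz}$, $t\in[0,1]$, has length at most $2\|wxw^*-x\|$. For matrices, the same holds in every Schatten norm.
\end{lem}
\begin{proof}
The speed of the curve is $\|[z,x]\|$. Since $z=-\sum_{j\ge1}(1-w)^j/j$,
$$
\|[z,x]\|\le\sum_{j\ge1}2^{1-j}\|[w,x]\|=2\|wxw^*-x\|.
$$
The computation is the same for Schatten norms.
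\end{proof}

We shall often use that $\|e^{ix}-e^{iy}\|\le\|x-y\|$ for selfadjoint $x,y$. The next proof is the construction of the cross section in \cite[Section 2]{al}, with several projections.

\begin{prop}\label{lattice}
Suppose that $a,b\in\C_m(\M)$ have spectra in $\Z^m$, and that $\|a-b\|\le1/(4\pi m)$. Then $d(a,b)\le2\|a-b\|$.
\end{prop}
\begin{proof}
Let $p_c$ and $q_c$ be the spectral projections of $a$ and $b$ at $c\in\Z^m$, and put
$$
s=\sum_cq_cp_c=\frac1{(2\pi)^m}\int_{[-\pi,\pi]^m}e^{i\xi\cdot b}e^{-i\xi\cdot a}\,d\xi .
$$
Then $\|s-1\|\le\pi m\|a-b\|\le1/4$ and $sa_j=b_js$. Hence $s^*s$ commutes with $a$, and the unitary $w=s|s|^{-1}$ satisfies $waw^*=b$. Moreover $\|w-s\|=\|1-|s|\|\le1/4$, so Lemma \ref{rotation} applies.
\end{proof}

In this section and the next, $o(1)$ denotes an operator whose norm is bounded by a function of $\|a-b\|$ which tends to $0$ at $0$. This function may depend on $m$ and on the scalar functions involved. It does not depend on $\M$, $a$, $b$, or on the point $c$ when there is one. In particular it does not depend on $\|a\|$.

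\begin{lem}\label{calculus}
Let $a,b\in\C_m(\M)$.
\begin{enumerate}
\item If their spectra lie in a closed $\Z^m$-invariant set $K$, and $f$ is continuous and $\Z^m$-periodic on $K$, then $f(a)=f(b)+o(1)$.
\item If $f$ is continuous on $[-\infty,\infty]^m$ and $c\in\R^m$, then $f(a-c)=f(b-c)+o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case $f$ is a uniform limit of trigonometric polynomials, for which the claim is clear. In the second case $f$ is a uniform limit of polynomials in $\arctan x_1,\dots,\arctan x_m$. The formula $\arctan x=\int_0^\infty e^{-t}t^{-1}\sin(tx)\,dt$ gives $\|\arctan x-\arctan y\|\le\|x-y\|$ for selfadjoint $x,y$.
\end{proof}

\begin{lem}\label{pinch}
Let $q_c$ be finitely many mutually orthogonal projections, indexed by distinct points $c\in\frac12\Z^m$. Put $q=\sum_cq_c$ and $l_j=\sum_cc_jq_c$. If $x=qxq$, then
$$
\Big\|x-\sum_cq_cxq_c\Big\|\le2\pi\sum_{j=1}^m\|[l_j,x]\|.
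$$
\end{lem}
\begin{proof}
The sum $\sum_cq_cxq_c$ is the average of $e^{i\xi\cdot l}xe^{-i\xi\cdot l}$ over $\xi\in[-2\pi,2\pi]^m$. Each of these operators is within $\|[\xi\cdot l,x]\|$ of $x$.
\end{proof}

\section{Lowering the dimension of the spectrum}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For a triple $h$ of Hermitian matrices, put
$$
\Sigma(h)=\sum_{j=1}^3\sigma_j\otimes h_j .
$$
If $h$ is a commuting triple with spectrum in the unit sphere $S^2$, then $\Sigma(h)$ is a symmetry of signature zero. The following converse is due to Loring \cite{loring}; see also \cite{hl}. We use it for triples only, and it plays no role for normal operators.

\begin{lem}\label{sphere}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $h_1,h_2,h_3$ be Hermitian matrices of any size, with $\|[h_i,h_j]\|\le\delta$ and $\|\sum_jh_j^2-1\|\le\delta$. If $\Sigma(h)$ has signature zero, there is a commuting triple $u$ with spectrum in $S^2$ such that $\|u-h\|\le\eps$.
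\end{lem}

Let $K_r$ be the union of the closed $r$-dimensional faces of the unit cubical grid in $\R^m$. Thus $K_m=\R^m$ and $K_0=\Z^m$. In this section $1\le r\le m$, and we assume that
\begin{equation}\label{cases}
r\le2,\qquad\hbox{or}\qquad r=m=3\ \hbox{ and }\ \M=M_n .
\end{equation}

A point $x\in K_r\setminus K_{r-1}$ can be written uniquely as $x=c+\iota_cy$. Here $c\in\frac12\Z^m$ is the center of an $r$-face, $\iota_c:\R^r\to\R^m$ is the coordinate inclusion parallel to that face, and $|y|_\infty<1/2$. For $\omega\in S^{r-1}$ let $\beta(\omega)=\omega/(2|\omega|_\infty)$. Define
$$
\tau(x)=2|y|_\infty,\qquad \nu(x)=y/|y|_2,\qquad \rho(x)=c+\iota_c\beta(\nu(x)),
$$
where $\nu(c)=\omega_0$ is a fixed unit vector. On $K_{r-1}$ put $\tau=1$, $\nu=\omega_0$ and $\rho(x)=x$. Thus $\rho:K_r\to K_{r-1}$ is the radial projection from the centers. The function $\rho(x)-x$ is periodic and continuous off the centers, and its coordinates are bounded by $1/2$.

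We also use the continuous periodic functions
$$
\chi=\min(1,(4\tau-1)_+),\qquad \eta=\min(1,2-2\tau),\qquad g(x)=\eta(x)(c-x),
$$
with $g=0$ on $K_{r-1}$.

Let $a,b\in\C_m(\M)$ have spectra in $K_r$. Let $q_c$ be the spectral projection of $b$ for the part of the face with center $c$ where $\tau\le1/2$, and put $q=\sum_cq_c$. Then
\begin{equation}\label{cutoffs}
\chi(b)q^\perp=q^\perp,\qquad \eta(b)q_c=q_c,\qquad (b+g(b))q_c=cq_c .
\end{equation}

\begin{lem}\label{blocks}
Let $f$ be a bounded periodic function on $K_r$, continuous off the centers of the $r$-faces. Then
$$
f(a)=f(b)q^\perp+\sum_cq_cf(a)q_c+o(1).
$$
\end{lem}
\begin{proof}
Since $\chi$ and $f\chi$ are continuous, Lemma \ref{calculus} gives
$$
f(a)q^\perp=f(a)\chi(b)q^\perp=(f\chi)(a)q^\perp+o(1)=f(b)q^\perp+o(1).
$$
The same holds for $\bar f$. Therefore $f(a)=f(b)q^\perp+qf(a)q+o(1)$.With $l_j$ as in Lemma \ref{pinch}, (\ref{cutoffs}) shows that
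$$
[l_j,qf(a)q]=q[b_j+g_j(b),f(a)]q .
$$
This is $o(1)$, because $b_j+g_j(b)=a_j+g_j(a)+o(1)$ and $f$ is bounded. Now apply Lemma \ref{pinch}.
\end{proof}

For $\psi\in C(S^{r-1})$ put $\hat\psi=\eta\cdot(\psi\circ\nu)$ and
$$
\pi_c(\psi)=q_c\hat\psi(a)q_c .
$$
The next lemma transfers the phase of $a$ to the range of $q_c$.

\begin{lem}\label{phase}
If $\|a-b\|$ is small enough, there are tuples $u_c\in\C_r(q_c\M q_c)$, with spectra in $S^{r-1}$, such that $\pi_c(\psi)=\psi(u_c)+o(1)$ for each $\psi\in C(S^{r-1})$.
\end{lem}
\begin{proof}
The map $\pi_c$ is linear and contractive, and preserves adjoints. Lemma \ref{blocks} applies to $\hat\psi$ and gives $\hat\psi(a)q_c=\pi_c(\psi)+o(1)$. Also $\eta(a)q_c=q_c+o(1)$. Hence
\begin{equation}\label{mult}
\pi_c(1)=q_c+o(1),\qquad \pi_c(\psi)\pi_c(\psi')=\pi_c(\psi\psi')+o(1).
\end{equation}
Let $h=(h_1,\dots,h_r)$ be the images under $\pi_c$ of the coordinate functions. They commute up to $o(1)$, and $\sum_jh_j^2=q_c+o(1)$. By (\ref{mult}) and polynomial approximation, it suffices to find a commuting tuple $u_c=h+o(1)$ with spectrum in $S^{r-1}$.

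If $r=1$, take the symmetry $\operatorname{sign}(h_1)$.

If $r=2$, the element $v=h_1+ih_2$ satisfies $v^*v=q_c+o(1)$ and $vv^*=q_c+o(1)$. It is therefore invertible in $q_c\M q_c$. Take the real and imaginary parts of the unitary $v|v|^{-1}$.

If $r=m=3$, by Lemma \ref{sphere} we only have to check that $\Sigma(h)$ has signature zero. Let $\theta:\R^3\to[-1/2,1/2]^3$ be the nearest point map. Put $\mu=\theta/|\theta|_2$, with $\mu(0)=\omega_0$. Define $\chi_0$ and $\eta_0$ by the formulas for $\chi$ and $\eta$, with $2|\theta|_\infty$ in place of $\tau$. The second part of Lemma \ref{calculus} applies to $\chi_0$, $\chi_0\mu$ and $\eta_0$. As in the previous proof,
$$
\mu(a-c)q_c^\perp=\mu(b-c)q_c^\perp+o(1).
$$
Moreover $\eta_0(a-c)q_c=q_c+o(1)$, and $\mu(x-c)=\nu(x)$ wherever $\eta_0(x-c)\ne0$. Thus $q_c\mu(a-c)q_c=h+o(1)$, and
$$
\Sigma(\mu(a-c))=\Sigma(h)\oplus\Sigma(\mu(b-c)q_c^\perp)+o(1).
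$$
The left side and the second summand are symmetries of signature zero. So $\Sigma(h)$ has signature zero as soon as the error is less than $1$.
\end{proof}

\begin{prop}\label{step}
Assume (\ref{cases}). For every $\eps>0$ there is $\delta>0$, depending only on $\eps$ and $m$, with the following property. If $a,b\in\C_m(\M)$ have spectra in $K_r$ and $\|a-b\|\le\delta$, then there are $a',b'\in\C_m(\M)$ with spectra in $K_{r-1}$ such that
$$
\|a'-b'\|\le\eps,\qquad d(a,a')\le1/2,\qquad d(b,b')\le1 .
$$
\end{prop}
\begin{proof}
Put
$$
a'=\rho(a),\qquad b''=\rho(b)q^\perp+\sum_ccq_c,\qquad b'=b''+\sum_c\iota_c\beta(u_c).
$$
These are commuting tuples, and $a',b'$ have spectra in $K_{r-1}$. The tuple $a'$ is a function of $a$, and $b''$ is a function of $b$. Also $b'$ commutes with $b''$, since $b''$ is scalar on the range of each $q_c$. So the segments $[a,a']$, $[b,b'']$ and $[b'',b']$ lie in $\C_m(\M)$, and each has length at most $1/2$.

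It remains to show that $a'=b'+o(1)$. Let $f(x)=\rho(x)-x$. By Lemma \ref{blocks},
\begin{equation}\label{aprime}
a'=a+f(a)=\rho(b)q^\perp+\sum_c\big(bq_c+q_cf(a)q_c\big)+o(1).
\end{equation}
Let $\eta_c$ be equal to $\eta$ on the integer translates of the face with center $c$, and to $0$ elsewhere. These functions are continuous and periodic, and there are only finitely many of them. Hence $\eta_c(a)q_c=q_c+o(1)$. Wherever $\eta_c\ne0$ we have $\eta f=g+\iota_c\hat\beta$. Consequently, by (\ref{cutoffs}) and Lemma \ref{phase},
$$
q_cf(a)q_c=q_cg(a)q_c+\iota_c\pi_c(\beta)+o(1)=(c-b)q_c+\iota_c\beta(u_c)+o(1).
$$
The error is uniform in $c$, and the blocks in (\ref{aprime}) are orthogonal. This proves the claim.
\end{proof}

\section{The geodesic distance}

The curves in Proposition \ref{step} have length comparable to the mesh of the grid. Since $\delta$ does not depend on the size of the spectra, a dilation turns this into a linear estimate.

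\begin{teo}\label{main}
There is an absolute constant $C_0$ such that
$$
d(a,b)\le C_0\|a-b\|\qquad\hbox{for all } a,b\in\C_m(\M),
$$
whenever $m\le2$ and $\M$ is a von Neumann algebra, or $m=3$ and $\M=M_n$.
\end{teo}
\begin{proof}
Let $\delta_0=1/(4\pi m)$. For $r=1,\dots,m$, let $\delta_r$ be the number given by Proposition \ref{step} for $\eps=\delta_{r-1}$.

Both sides of the inequality are homogeneous, so we may assume that $\|a-b\|=\delta_m$. Apply Proposition \ref{step} with $r=m,m-1,\dots,1$. We reach two tuples with spectra in $\Z^m$, at distance at most $\delta_0$, along segments of total length at most $3m/2$. Proposition \ref{lattice} joins these two tuples. Thus
$$
d(a,b)\le\frac{3m}2+2\delta_0\le\frac5{\delta_m}\|a-b\| .
$$
\end{proof}

\begin{coro}\label{normal}
Any two normal elements $a,b$ of a von Neumann algebra are joined by a curve of normal elements of length at most $2C_0\|a-b\|$. It consists of six segments and one arc $e^{tz}xe^{-tz}$. In particular $\sup_n\kappa(n)\le2C_0$.
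\end{coro}
\begin{proof}
Identify $x\in\N(\M)$ with the pair $(\re x,\im x)\in\C_2(\M)$. For every operator $x$, the norm of this pair lies between $\|x\|/2$ and $\|x\|$.
\end{proof}

\begin{coro}
The metric space $(\N(\M),d)$ is complete, and its topology is the norm topology. Any two points $a,b\in\N(M_n)$ are joined by a minimal curve, whose length is at most $2C_0\|a-b\|$.
\end{coro}
\begin{proof}
The set $\N(\M)$ is closed, and $d$ is equivalent to the norm distance. In $M_n$, minimal curves exist by the Arzel\`a-Ascoli theorem.
\end{proof}

\section{Four commuting matrices}

In this section we show that Theorem \ref{main} does not extend to $m\ge4$. The example combines two classical ones: spin matrices, as in \cite{choi} and \cite{hl}, and Voiculescu's unitaries \cite{v83}. The obstruction is a winding number of the kind used in \cite{el}.

\begin{lem}\label{spin}
For each integer $N\ge1$ there are $M\le37N^4$, a triple $X\in\C_3(M_M)$ with spectrum in $S^2$, and a projection $p\in M_M$, such that $\|[p,X_i]\|\le1/N$ and $\Sigma(pXp)$ is invertible with signature $2$ on ${\mathbb C}^2\otimes p{\mathbb C}^M$.
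\end{lem}
\begin{proof}
Let $j=N^2$, and let $J=(J_1,J_2,J_3)$ be the spin $j$ matrices on ${\mathbb C}^{2j+1}$. For $x\in S^2$, let $\xi_x$ be a unit eigenvector of $x\cdot J$ with eigenvalue $j$, and let $e_x$ be the projection onto it. With the normalized measure on $S^2$,
$$
(2j+1)\int e_x\,dx=1,\qquad (2j+1)\int x_ie_x\,dx=\frac{J_i}{j+1}.
$$
Indeed, the trivial and the adjoint representations of $SU(2)$ each occur once in $M_{2j+1}$, so these identities hold up to constants. The constants are found by taking traces and using $\sum_iJ_i^2=j(j+1)$.

By Carath\'eodory's theorem, the identities remain true with the measure replaced by a convex combination $\sum_{\lambda=1}^Mt_\lambda\delta_{x_\lambda}$, where $M\le4(2j+1)^2+1$. Define an isometry $V:{\mathbb C}^{2j+1}\to{\mathbb C}^M$ by
$$
(V\xi)_\lambda=\sqrt{(2j+1)t_\lambda}\,\langle\xi,\xi_{x_\lambda}\rangle .
$$
Let $p=VV^*$, and let $X$ be the diagonal triple with entries $x_\lambda$. Then $V^*X_iV=J_i/(j+1)$, so that
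$$
\sum_ipX_ip^\perp X_ip=p-\sum_i(pX_ip)^2=\frac p{j+1}.
$$
This bounds the commutators. Finally, by the Clebsch-Gordan decomposition, $\Sigma(J)$ has the eigenvalue $j$ with multiplicity $2j+2$, and the eigenvalue $-j-1$ with multiplicity $2j$.
\end{proof}

\begin{teo}\label{four}
There is $c>0$ such that $\kappa_m(n)\ge c\,n^{1/5}$ for all $m\ge4$ and all $n$.
\end{teo}
\begin{proof}
Let $N\ge50$, and take $X,p$ from Lemma \ref{spin}. Let $u,s\in M_N$ be unitaries with $sus^*=e^{2\pi i/N}u$. Put $w=p\otimes s+p^\perp\otimes1$ and
$$
a=(X_1\otimes\im u,\ X_2\otimes\im u,\ X_3\otimes\im u,\ 1\otimes\re u),\qquad b=waw^* .
$$
Both are commuting tuples. Since $\|[w,X_i\otimes1]\|\le2/N$ and $\|[w,1\otimes u]\|\le2\pi/N$, we have $\|a-b\|\le9/N$.

For a $4$-tuple $x$, let
$$
G(x)=1\otimes x_4+i\Sigma(x_1,x_2,x_3).
$$
If $x$ commutes, $\det G(x)$ is the product of the squared lengths of its joint eigenvalues, so $\det G(x)\ge0$. With the symmetry $S=\Sigma(X)$, we have $G(a)=1\otimes\re u+iS\otimes\im u$, which is a unitary of determinant $1$. On the ball $\|x-a\|<1/4$, the function
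$$
\Omega(x)=\frac1{2\pi}\im\Tr\log\big(G(x)G(a)^*\big)
$$
is therefore continuous, and takes integer values on commuting tuples. Clearly $\Omega(a)=0$. We claim that $\Omega(b)=2$.

Write $p$ and $w$ also for $1\otimes p$ and $1\otimes w$. The symmetry $S_1=\operatorname{sign}(pSp+p^\perp Sp^\perp)$ commutes with $p$. By Lemma \ref{spin}, $\|S_1-S\|\le6/N$ and $\Tr(pS_1)=2$. Join $S$ to $S_1$ by the geodesic of symmetries
$$
S_t=e^{t\log(S_1S)}S,\qquad t\in[0,1],
$$
as in \cite[Section 4]{al}. It satisfies $\|S_t-S\|\le6/N$. The unitaries $G_t=1\otimes\re u+iS_t\otimes\im u$ then satisfy
$$
\|wG_tw^*G_t^*-1\|\le48/N<1,\qquad \det(wG_tw^*G_t^*)=1 .
$$
Hence $\frac1{2\pi}\im\Tr\log(wG_tw^*G_t^*)$ is an integer which does not depend on $t$. At $t=0$ it equals $\Omega(b)$. At $t=1$,
$$
wG_1w^*G_1^*=e^{2\pi i\,pS_1/N}\otimes1,
$$
so it equals $\Tr(pS_1)=2$. This proves the claim.

It follows that every curve of commuting tuples from $a$ to $b$ leaves the ball. Thus $d(a,b)\ge1/4\ge N\|a-b\|/36$, with matrices of size at most $37N^5$.

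The argument is unchanged if we add copies of the scalar tuple $(0,0,0,1)$ to $a$ and $b$ as direct summands, so it applies to all larger sizes. If $m>4$, complete $a$ and $b$ with zeros, and project any curve onto its first four entries. Small values of $n$ are covered by $\kappa_m(n)\ge1$.
\end{proof}

\section{$k$-norms}

We return to normal matrices. Fix $2<k<\infty$, let $\|x\|_k=\Tr(|x|^k)^{1/k}$, and let $d_k$ be the corresponding geodesic distance in $\N(M_n)$. In this section $C$ denotes constants which depend only on $k$. We shall cut the space into blocks, so that Corollary \ref{normal} can be applied to all of them at the same time. Two known facts are needed.

\begin{enumerate}
\item The theorem of Kachkovskiy and Safarov \cite{ks}: there is an absolute constant $C_1$ such that every square matrix $x$ is within distance $C_1\|[x^*,x]\|^{1/2}$ of a normal matrix, in the operator norm.
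\item A two-sided form of the pinching inequality used in \cite[Section 5]{al}. Let $E,F$ be the spectral measures of two normal matrices, and let the sets $Q_i\times Q_i'$ be pairwise disjoint. Then
\begin{equation}\label{rectangles}
\sum_i\|E(Q_i)xF(Q_i')\|_k^k\le\|x\|_k^k .
\end{equation}
Indeed, the map $x\mapsto\bigoplus_iE(Q_i)xF(Q_i')$ is contractive for the $2$-norm and for the operator norm, and one interpolates.
\end{enumerate}

A {\it flag} is an increasing sequence $p=(p_l)_{l\in\Z}$ of projections in $M_n$, equal to $0$ for small $l$ and to $1$ for large $l$.

\begin{lem}\label{interlace}
Let $x,y$ be normal matrices which commute with flags $p,q$ respectively. Suppose that $p_l\le q_l\le p_{l+1}$ and $\|p_l^\perp(x-y)p_l^\perp\|\le\alpha_l$ for all $l$, where $(\alpha_l)$ is decreasing. Then
$$
d_k(x,y)^k\le C\sum_l\alpha_l^k\Tr p_{l+2}.
$$
\end{lem}
\begin{proof}
Let $e=q_l-p_l$ and $e'=p_{l+1}-q_l$. Since $eye'=e'ye=0$, the corners $exe'$ and $e'xe$ have norm at most $\alpha_l$. Since $x$ is normal and commutes with $e+e'$,
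$$
[(exe)^*,exe]=exe'x^*e-ex^*e'xe ,
$$
which has norm at most $\alpha_l^2$. The same holds for $e'xe'$. So each of these compressions is within $C_1\alpha_l$ of a normal matrix on the same subspace. Let $z$ be the direct sum of all these normal matrices. It commutes with both flags.

On the range of $p_{l+1}-p_l$ we have $\|x-z\|\le C\alpha_l$. Since $q_{l+1}-q_l\le p_l^\perp$, it follows that $\|y-z\|\le C\alpha_l$ on the range of $q_{l+1}-q_l$. Both ranges have dimension at most $\Tr p_{l+2}$.

On each block of $p$, join $x$ to $z$ by Corollary \ref{normal}, with constant speed on $[0,1]$. The direct sum of these curves has speed at most $C(\sum_l\alpha_l^k\Tr p_{l+2})^{1/k}$ in the $k$-norm. Join $z$ to $y$ in the same way, using the blocks of $q$.
\end{proof}

Fix an integer $\Lambda\ge2$ with $\Lambda^{k-2}\ge20\cdot2^k$, and from now on put $\delta_l=\Lambda^{-l}$. Let $\D_l$ be the partition of the plane into half-open squares of side $\delta_l$ with vertices in $\delta_l\Z^2$. The {\it weight} of a flag is
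$$
|p|=\Big(\sum_l\delta_l^k\Tr p_l\Big)^{1/k}.
$$
Let $a$ be a normal matrix with spectral measure $E$. We say that $p$ is {\it adapted} to $a$ if $p_l$ commutes with $E(Q)$ for all $l$ and all $Q\in\D_l$. In that case, writing $c_Q$ for the center of $Q$, put
$$
a_l=\sum_{Q\in\D_l}c_QE(Q),\qquad a^p=\sum_la_l(p_{l+1}-p_l).
$$
This is the construction used to diagonalize normal operators modulo normed ideals \cite{v79}. The matrix $a^p$ is normal and commutes with $p$. Since $\|a-a_l\|\le\delta_l$,
\begin{equation}\label{tail}
\|(a-a^p)p_l^\perp\|\le2\delta_l .
\end{equation}

\begin{lem}\label{split}
If $p$ is adapted to $a$, then $d_k(a,a^p)\le C|p|$.
\end{lem}
\begin{proof}
For integers $s\ge0$, let $p(s)_l$ be the projection onto the span of the ranges of $E(Q)p_{l-s}$, $Q\in\D_l$. Each $p(s)$ is a flag adapted to $a$, with $p(0)=p$ and
$$
p(s+1)_l\le p(s)_l\le p(s+1)_{l+1}.
$$
The range of $p_{l-s}$ has a basis of vectors which are each supported, for $E$, in one square of $\D_{l-s}$. Hence $\Tr p(s)_l\le\Lambda^{2s}\Tr p_{l-s}$, and
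$$
|p(s)|\le\Lambda^{-s(1-2/k)}|p| .
$$
By (\ref{tail}), Lemma \ref{interlace} applies to $a^{p(s+1)}$ and $a^{p(s)}$ with $\alpha_l=2\delta_l+2\delta_{l-1}$. It gives
$$
d_k(a^{p(s+1)},a^{p(s)})\le C|p(s+1)| .
$$
Since $k>2$, the sum of these distances is at most $C|p|$. If $p_{l_0}=0$, then $p(s)_{l_0+s}=0$, so $a^{p(s)}\to a$ by (\ref{tail}). The concatenated curves therefore form a continuous curve from $a^p$ to $a$.
\end{proof}

\begin{lem}\label{flags}
Let $a\ne b$ be normal matrices and let $\eps>0$. There are flags $p$ and $q$, adapted to $a$ and $b$ respectively, and a matrix $t$, with the following properties. Here $e_l=p_{l+1}-p_l$ and $f_l=q_{l+1}-q_l$.
\begin{enumerate}
\item $|p|+|q|\le C\eps^{-1}\|a-b\|_k$.
\item $\|t-1\|\le10\eps$, and $e_ltf_j=0$ if $|l-j|\ge2$.
\item $\|e_l(a^pt-tb^q)\|\le C\delta_l$, and the same holds with $a^p$ and $b^q$ replaced by their adjoints.
\end{enumerate}
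\end{lem}
\begin{proof}
Let $E,F$ be the spectral measures of $a,b$. Say that two squares {\it touch} if their closures meet. Let $u_l$ be the sum of $E(Q)F(Q')$ over the touching pairs in $\D_l$. Grouping the terms by the relative position of $Q$ and $Q'$, we write $u_l$ as a sum of nine orthogonal direct sums. Thus
\begin{equation}\label{band}
\|u_l\|\le9,\qquad \|au_l-u_lb\|\le27\delta_l,\qquad \|a^*u_l-u_lb^*\|\le27\delta_l .
\end{equation}
Also $u_l=1$ for small $l$, and
$$
u_{l-1}-u_l=\sum_{(Q,Q')\in\W_l}E(Q)F(Q'),
$$
where $\W_l$ consists of the pairs in $\D_l$ which do not touch, but whose parents in $\D_{l-1}$ do. Such pairs have at most $16\Lambda^2$ relative positions.

Let $(Q,Q')\in\W_l$ and $v=E(Q)F(Q')$. Then
$$
E(Q)(b-a)F(Q')=v(b-c_Q)-(a-c_Q)v .
$$
The distance to $c_Q$ is at most $\delta_l/\sqrt2$ on $Q$, and at least $3\delta_l/2$ on $Q'$. So the right side has $k$-norm at least $\delta_l\|v\|_k/2$. The sets $Q\times Q'$, taken over all the $\W_l$, are disjoint. By (\ref{rectangles}),
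\begin{equation}\label{besov}
\sum_l\delta_l^kT_l\le2^k\|a-b\|_k^k,\qquad\hbox{where}\quad T_l=\sum_{(Q,Q')\in\W_l}\|E(Q)F(Q')\|_k^k .
\end{equation}

We define $p_l$ and $q_l$ recursively, starting with $0$ for small $l$. The range of $p_l$ is the smallest subspace which is invariant under all $E(Q)$, $Q\in\D_l$, and contains:
\begin{itemize}
\item the ranges of $p_{l-1}$ and $u_{l-1}q_{l-1}$;
\item for each $j\le l$ and $(Q,Q')\in\W_j$, the left singular vectors of $E(Q)F(Q')$ with singular value greater than $\eps2^{j-l}/(16\Lambda^2)$.
\end{itemize}
The projection $q_l$ is defined in the same way, using $F$, $q_{l-1}$, $u_{l-1}^*p_{l-1}$ and the right singular vectors. By construction,
\begin{equation}\label{incl}
p_{l+1}^\perp u_lq_l=0,\qquad p_lu_lq_{l+1}^\perp=0 .
\end{equation}
Grouping again by relative position, we get $\|p_l^\perp(u_{j-1}-u_j)\|\le\eps2^{j-l}$ for $j\le l$, and similarly with $q_l^\perp$ on the right. Summing,
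\begin{equation}\label{decay}
\|p_l^\perp(1-u_j)\|\le2\eps\,2^{j-l},\qquad \|(1-u_j)q_l^\perp\|\le2\eps\,2^{j-l}\qquad(j\le l).
\end{equation}

Let $N_l=\Tr p_l+\Tr q_l$. A vector supported in one square of $\D_j$ splits into at most $\Lambda^{2(l-j)}$ pieces at level $l$. The operators $u_{l-1}$ and $u_{l-1}^*$ spread one square of $\D_{l-1}$ over at most nine. Counting the singular values by Chebyshev's inequality,
$$
N_l\le10\Lambda^2N_{l-1}+2\sum_{j\le l}\Lambda^{2(l-j)}\Big(\frac{16\Lambda^22^{l-j}}\eps\Big)^kT_j .
$$
Multiply by $\delta_l^k$ and sum over $l$. The sum on the left is finite, and both $10\Lambda^{2-k}$ and $2^k\Lambda^{2-k}$ are at most $1/2$. So (\ref{besov}) gives
$$
\sum_l\delta_l^kN_l\le C\eps^{-k}\|a-b\|_k^k .
$$
Now replace $p_l$ and $q_l$ by $1$ for all $l\ge l_1$. This preserves (\ref{incl}) and (\ref{decay}). If $l_1$ is large enough, the resulting flags satisfy the first assertion.

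Put
$$
t=\sum_{|l-j|\le1}e_lu_jf_j .
$$
If $|l-j|\le1$, then $\|e_l(1-t)f_j\|\le2\eps$ by (\ref{decay}). If $l\ge j+2$, then $e_lf_j=e_l(1-u_{j+1})f_j$ by (\ref{incl}), so $\|e_lf_j\|\le4\eps\,2^{j-l}$. The case $j\ge l+2$ is symmetric. Adding the norms of the block diagonals of $1-t$, we get $\|1-t\|\le10\eps$.

Finally, for $|l-j|\le1$ we have
$$
e_l(a^pt-tb^q)f_j=e_l(a_lu_j-u_jb_j)f_j ,
$$
and likewise for the adjoints. The third assertion follows from (\ref{band}).
\end{proof}

The two flags are almost interlaced. A small rotation makes them exactly so.

\begin{lem}\label{unitary}
If $\eps$ is a sufficiently small absolute constant in Lemma \ref{flags}, there is a unitary $w$ with $\|w-1\|\le1/2$ and $d_k(a^p,wb^qw^*)\le C|p|$.
\end{lem}
\begin{proof}
Write $x=a^p$ and $y=b^q$. In this proof $l$ is even, and the constants in $O(\eps)$ are absolute.

By Lemma \ref{flags}, $p_{l+1}^\perp tq_l=0$ and $p_{l-1}tq_l^\perp=0$. Hence $p_{l+1}^\perp q_l$ and $p_{l-1}q_l^\perp$ are $O(\eps)$. With $g_l=p_{l+1}-p_{l-1}$, it follows that
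$$
h_l:=p_{l-1}+g_ltq_lt^*g_l=q_l+O(\eps).
$$
Let $r_l$ be the spectral projection of $h_l$ for $(1/2,\infty)$. Then $p_{l-1}\le r_l\le p_{l+1}$ and $r_l=q_l+O(\eps)$. Moreover,
$$
[x,h_l]=g_l(xt-ty)q_lt^*g_l+g_ltq_l(yt^*-t^*x)g_l
$$
has norm at most $C\delta_l$. The Riesz integral for $r_l$ then gives $\|[x,r_l]\|\le C\delta_l$.

Put $\hat r_l=r_{l+2}-r_l$, $\hat q_l=q_{l+2}-q_l$ and $s_l=\hat r_lt\hat q_l$. Both $\hat r_l$ and $s_l$ equal $\hat q_l+O(\eps)$. So $s_l$ maps the range of $\hat q_l$ bijectively onto the range of $\hat r_l$, and its polar part $w_l=s_l(s_l^*s_l)^{-1/2}$ equals $\hat q_l+O(\eps)$. The sum $w=\sum_lw_l$ is unitary, and $wq_lw^*=r_l$.

Each term of
$$
w-t=\sum_l(w_l-t\hat q_l)
$$
is $O(\eps)$. The terms have orthogonal initial spaces, and the range of the $l$-th term lies in that of $p_{l+3}-p_{l-1}$. Separating the two classes of $l$ modulo $4$, we get $w-t=O(\eps)$. Thus $\|w-1\|\le1/2$ if $\eps$ is small.

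Next,
$$
xs_l-s_ly=[x,\hat r_l]t\hat q_l+\hat r_l(xt-ty)\hat q_l
$$
has norm at most $C\delta_l$, and so does $x^*s_l-s_ly^*$. Therefore $\|[y,s_l^*s_l]\|\le C\delta_l$. Expanding $(s_l^*s_l)^{-1/2}$ in a power series on the range of $\hat q_l$, we obtain $\|xw_l-w_ly\|\le C\delta_l$. That is,
$$
\|(x-wyw^*)\hat r_l\|\le C\delta_l .
$$
Since $p_{l+1}^\perp\le r_l^\perp=\hat r_l+\hat r_{l+2}+\cdots$, this gives $\|(x-wyw^*)p_{l+1}^\perp\|\le C\delta_l$. Now apply Lemma \ref{interlace} to $x$ and $wyw^*$, with the flags $(p_{2i-1})_i$ and $(r_{2i})_i$.
\end{proof}

\begin{teo}\label{schatten}
For each $2<k<\infty$ there is a constant $C_k$ such that
$$
d_k(a,b)\le C_k\|a-b\|_k
$$
for all $n$ and all normal matrices $a,b\in M_n$.
\end{teo}
\begin{proof}
Let $a\ne b$, and take $p,q,w$ from Lemmas \ref{flags} and \ref{unitary}. By these lemmas and Lemma \ref{split},
$$
D:=d_k(a,a^p)+d_k(a^p,wb^qw^*)+d_k(b^q,b)\le C\|a-b\|_k .
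$$
By Lemma \ref{rotation} and the triangle inequality,
$$
d_k(wb^qw^*,b^q)\le2\|wb^qw^*-b^q\|_k\le2D+2\|a-b\|_k .
$$
Hence $d_k(a,b)\le3D+2\|a-b\|_k$.
\end{proof}

\begin{rem}
The condition $k>2$ enters because a square has $\Lambda^2$ children, and we do not know whether Theorem \ref{schatten} holds for $1\le k\le2$. For the Hilbert-Schmidt norm it gives $d_2(a,b)\le C_kn^{1/2-1/k}\|a-b\|_2$ for every $k>2$. So the corresponding constant grows more slowly than any positive power of $n$.
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{al} E. Andruchow, G. Larotonda, Hopf-Rinow theorem in the Sato Grassmannian, J. Funct. Anal. 255 (2008).
\bibitem{b82} R. Bhatia, Analysis of spectral variation and some inequalities, Trans. Amer. Math. Soc. 272 (1982), 323--331.
\bibitem{b07} R. Bhatia, Spectral variation, normal matrices, and Finsler geometry, Math. Intelligencer 29 (2007).
\bibitem{bdm} R. Bhatia, C. Davis, A. McIntosh, Perturbation of spectral subspaces and solution of linear operator equations, Linear Algebra Appl. 52/53 (1983).
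\bibitem{bh} R. Bhatia, J. A. R. Holbrook, Short normal paths and spectral variation, Proc. Amer. Math. Soc. 94 (1985), 377--382.
\bibitem{beek} O. Bratteli, G. A. Elliott, D. E. Evans, A. Kishimoto, Homotopy of a pair of approximately commuting unitaries in a simple C$^*$-algebra, J. Funct. Anal. 160 (1998).
\bibitem{choi} M.-D. Choi, Almost commuting matrices need not be nearly commuting, Proc. Amer. Math. Soc. 102 (1988).
\bibitem{el} R. Exel, T. A. Loring, Almost commuting unitary matrices, Proc. Amer. Math. Soc. 106 (1989).
\bibitem{ff} H. Federer, W. H. Fleming, Normal and integral currents, Ann. of Math. 72 (1960).
\bibitem{fr} P. Friis, M. R{\o}rdam, Almost commuting self-adjoint matrices: a short proof of Huaxin Lin's theorem, J. Reine Angew. Math. 479 (1996).
\bibitem{hl} M. B. Hastings, T. A. Loring, Almost commuting matrices, localized Wannier functions, and the quantum Hall effect, J. Math. Phys. 51 (2010).
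\bibitem{ks} I. Kachkovskiy, Y. Safarov, Distance to normal elements in C$^*$-algebras of real rank zero, J. Amer. Math. Soc. 29 (2016).
\bibitem{lin} H. Lin, Approximate homotopy of homomorphisms from $C(X)$ into a simple C$^*$-algebra, Mem. Amer. Math. Soc. 205 (2010).
\bibitem{loring} T. A. Loring, When matrices commute, Math. Scand. 82 (1998).
\bibitem{lv} T. A. Loring, F. Vides, Local matrix homotopies and soft tori, Banach J. Math. Anal. 12 (2018).
\bibitem{pr} H. Porta, L. Recht, Minimality of geodesics in Grassmann manifolds, Proc. Amer. Math. Soc. 100 (1987).
\bibitem{tang} Q. Tang, A truncated singular-value bound for spectral variation of normal matrices, arXiv:2609.09177 (2026).
\bibitem{v79} D. Voiculescu, Some results on norm-ideal perturbations of Hilbert space operators, J. Operator Theory 2 (1979).
\bibitem{v83} D. Voiculescu, Asymptotically commuting finite rank unitary operators without commuting approximants, Acta Sci. Math. (Szeged) 45 (1983).
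\end{thebibliography}

\end{document}
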